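\documentclass[12pt,reqno]{amsproc}
\usepackage{amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\Msa}{\mathcal M_k^{s.a}(\mathbb C)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Gt}{\Gamma^{(top)}_R}
\begin{document}

\centerline{\Large\bf Topological Free Entropy Dimension of One Variable}
\vspace{0.5cm}
\centerline{\Large\bf by Linear Volume Comparison}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract: } Hadwin and Shen proved that a self-adjoint
element of a unital C$^*$ algebra has topological free entropy dimension
$1-\frac1n$, where $n\le\infty$ is the number of points in its spectrum.
We give a short proof from first principles. Each of the two inequalities
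is obtained by comparing a ball of self-adjoint matrices with linear
images of a ball. No estimate on the unitary group or its homogeneous
spaces is needed. One of our lemmas also gives a quick proof of their
lower bound for simple C$^*$ algebras with a unique trace.

\vspace{0.2cm}\noindent{\bf Keywords:} Topological free entropy
dimension, covering number, unitary orbit

\vspace{0.2cm}\noindent{\bf Mathematics Subject Classification:}
Primary 46L10, Secondary 46L54

\section{Introduction}

Free entropy dimension measures the size of the set of matrices that
imitate given elements of a tracial von Neumann algebra. For one
self-adjoint element with distribution $\mu$, Voiculescu \cite{V2} found
the value $1-\sum_t\mu(\{t\})^2$. In \cite{Voi} he defined a C$^*$ algebra
version, $\delta_{top}$, in which the matrices imitate norms instead of
moments. Its value in one variable was determined by Hadwin and Shen
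\cite[Theorem 4.1]{HS}: for every self-adjoint element $x$ of a unital
C$^*$ algebra,
\[
\delta_{top}(x)=1-\frac1n,\qquad
n=\operatorname{card}\sigma(x)\in\{1,2,\ldots,\infty\}.
\]
The purpose of this paper is to give a simpler proof of that theorem (see
Theorem 4.1).

The difficulty is to estimate covering numbers of unitary orbits of
$k\times k$ matrices with an error of at most $C^{k^2}$, where $C$ does not
depend on $k$. For the upper bound, \cite{HS} locates the microstates by
an ultraproduct argument and then quotes Szarek's theorem on the metric
entropy of homogeneous spaces \cite{Sza} (see also \cite{DH}). For the
lower bound, it estimates the Haar measure of neighborhoods of stabilizers
in the unitary group, starting from a bound for the measure of small balls
in that group. The formula was later extended to finite dimensional C$^*$
algebras \cite{HS2} and to MF-nuclear residually finite dimensional ones
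\cite{LHLS}. Metric estimates for the unitary group are among the tools of
both papers.

We work entirely in the real vector space of self-adjoint matrices, and
measure an orbit by means of the commutants of its points.
\begin{enumerate}
\item[(i)] Attach to each matrix with spectrum in a given finite set a
thin plate parallel to its commutant. Separated matrices have disjoint
plates, and all the plates fit in one ball. This gives the upper bound.
\item[(ii)] Every self-adjoint matrix commutes with some point of any given
orbit. So a net in the orbit produces a covering of a whole ball by thin
ellipsoids. This gives the lower bound, for finite and infinite spectra at
once.
\end{enumerate}
In both cases the volume ratio is the determinant of a diagonalizable
linear map, and the volume of the ball cancels. Apart from this, the proof
uses only functional calculus and the Weierstrass approximation theorem.

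Several ingredients have earlier sources. Volume comparison is the
classical way to estimate covering numbers in a normed space (see
\cite[Lemma 1]{Sza}). The bound for a product of two spectral projections
in Lemma 3.2 is the argument of Davis and Kahan \cite{DK}. The entrywise
computation of a commutator in Lemma 3.3 is used, for unitary matrices, in
\cite[Lemma 3.1]{HS}, and Vandermonde-type products such as the one in that
lemma of ours are familiar from \cite{V2}. The test matrices in
Proposition 4.2 are essentially those of \cite[Proposition 4.3]{HS}. Other
packing bounds for unitary orbits can be found in \cite{MWKTV}. Our
contribution is the pair of arguments (i) and (ii), which replace the
geometry of the unitary group.

Section 2 fixes the notation. Section 3 contains three lemmas, from which
the theorem is deduced in Section 4. Section 5, which is not needed for the
main theorem, applies (ii) to reprove the lower bound
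\cite[Theorem 5.2]{HS} for simple C$^*$ algebras. We do not revisit the
tracial upper bound or the orbit dimension studied in \cite{HS}.

\section{Definitions and notation}

\subsection{Covering numbers}
The self-adjoint $k\times k$ matrices form a real vector space $\Msa$ of
dimension $k^2$, with Lebesgue measure $\vol$. We write $\|\cdot\|$ for the
operator norm, $\tau_k$ for the normalized trace, and
$\|H\|_2=\tau_k(H^*H)^{1/2}$. The norm of a tuple is the largest operator
norm of its entries. The unitary orbit of a matrix $A$ is
$\Omega(A)=\{UAU^*: U\text{ unitary}\}$.

For a bounded set $\Sigma$ of matrices or tuples, $\nu_\infty(\Sigma,\omega)$
is the least number of open $\|\cdot\|$-balls of radius $\omega$, centered
in $\Sigma$, that cover $\Sigma$. A family is \emph{$\omega$-separated} if
its members are at mutual $\|\cdot\|$-distance at least $\omega$. The balls
around a maximal $\omega$-separated subset of $\Sigma$ cover $\Sigma$, so
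such a subset has at least $\nu_\infty(\Sigma,\omega)$ members. Throughout,
$0<\omega<1$ and $\log0=-\infty$.

\subsection{Norm-microstates and topological free entropy dimension}
Let $\vec x=(x_1,\ldots,x_p)$ be a tuple of self-adjoint elements of a
unital C$^*$ algebra. Enumerate as $P_1,P_2,\ldots$ the noncommutative
polynomials in $p$ variables with coefficients in
$\mathbb Q+i\mathbb Q$, constant terms allowed. The norm-microstates space
$\Gt(\vec x;k,\epsilon,r)$ consists of those $\vec A\in(\Msa)^p$ for which
\[
\|\vec A\|\le R\qquad\text{and}\qquad
\bigl|\,\|P_j(\vec A)\|-\|P_j(\vec x)\|\,\bigr|\le\epsilon
\quad(1\le j\le r).
\]
It is invariant under simultaneous unitary conjugation.

\begin{definition}[\cite{Voi}, in the form used in \cite{HS}]
The topological free entropy dimension of $\vec x$ is
\[
\delta_{top}(\vec x)=\limsup_{\omega\to0^+}\ \sup_{R>0}\
\inf_{\epsilon>0,\,r\in\mathbb N}\ \limsup_{k\to\infty}
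\frac{\log\nu_\infty(\Gt(\vec x;k,\epsilon,r),\omega)}{-k^2\log\omega}.
\]
\end{definition}

\section{Three lemmas}

\subsection{The spectrum of a microstate}

\begin{lemma}
Let $x$ be self-adjoint and $R,\eta>0$. There are $r$ and $\epsilon$ such
that, for all $k$, each $B\in\Gt(x;k,\epsilon,r)$ satisfies $\|B-A\|<\eta$
for some $A\in\Msa$ with $\sigma(A)\subseteq\sigma(x)$.
\end{lemma}

\begin{proof}
Choose $r$ so that $|P_r(s)-\operatorname{dist}(s,\sigma(x))|<\eta/3$ on
$[-R,R]\cup\sigma(x)$, and put $\epsilon=\eta/3$. Then
$\|P_r(B)\|\le\|P_r(x)\|+\epsilon<2\eta/3$, so each eigenvalue of $B$ is at
distance less than $\eta$ from $\sigma(x)$. To obtain $A$, move each
eigenvalue to a nearest point of $\sigma(x)$.
\end{proof}

\subsection{Packing a ball with plates}

\begin{lemma}
Let $K=\{\lambda_1,\ldots,\lambda_n\}$ be a set of $n$ real numbers. There
is a constant $C$, depending only on $K$, such that every
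$\omega$-separated family in $\Msa$ with spectra contained in $K$ has at
most $C^{k^2}\omega^{-(1-1/n)k^2}$ members.
\end{lemma}

\begin{proof}
Fix $0<\rho\le1/(4n^2)$ with $4\rho\le|\lambda_i-\lambda_j|$ for all
$i\ne j$, and let $\mathbb B=\{Y\in\Msa:\|Y\|\le\rho\}$. Write a member of
the family as $A=\sum_i\lambda_iE_i$, where the $E_i$ are its spectral
projections (possibly zero). Define
\[
\Phi_A(Y)=\sum_iE_iYE_i,\qquad
T_A=\{A+\Phi_A(Y)+\omega Y: Y\in\mathbb B\}.
\]
The map $\Phi_A$ is a $\|\cdot\|$-contractive idempotent on $\Msa$ of rank
$q=\sum_i(\operatorname{rank}E_i)^2\ge k^2/n$. Therefore
\[
\frac{\vol T_A}{\vol\mathbb B}=\det(\Phi_A+\omega\,\mathrm{id})
=(1+\omega)^q\omega^{k^2-q}\ge\omega^{(1-1/n)k^2},
\]
and $T_A\subseteq C\,\mathbb B$ with $C=2+\max_i|\lambda_i|/\rho$. It
remains to show that the sets $T_A$ are pairwise disjoint.

Suppose that $T_A$ meets $T_{A'}$, where $A'=\sum_j\lambda_jE'_j$. Then
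there are $H,H'\in\mathbb B$, commuting with $A,A'$ respectively, such that
$D=(A+H)-(A'+H')$ has norm at most $2\rho\omega$. For $i\ne j$ and
$X=E_iE'_j$ we have
\[
E_iDE'_j=(\lambda_i-\lambda_j)X+HX-XH',
\]
and $\|HX-XH'\|\le2\rho\|X\|\le\frac12\|(\lambda_i-\lambda_j)X\|$. Hence
$\|(\lambda_i-\lambda_j)X\|\le2\|D\|\le4\rho\omega$, and
\[
\|A-A'\|=\Bigl\|\sum_{i\ne j}(\lambda_i-\lambda_j)E_iE'_j\Bigr\|
\le4n(n-1)\rho\,\omega<\omega .
\]
Since the family is $\omega$-separated, $A=A'$.
\end{proof}

\subsection{Covering a ball with ellipsoids}

\begin{lemma}
Let $A\in\Msa$ have eigenvalues $a_1,\ldots,a_k$, listed with
multiplicity, and let $\eta>0$. If $\Omega(A)$ is covered by $N$ sets of
$\|\cdot\|$-diameter at most $\eta$, then
\[
N\ge2^{-k^2/2}\prod_{i,j=1}^k
\Bigl(1+\frac{(a_i-a_j)^2}{4\eta^2}\Bigr)^{1/2}.
\]
In particular, if $d$ of the ordered pairs $(i,j)$ satisfy
$|a_i-a_j|\ge\theta>0$, then $N\ge2^{-k^2/2}(\theta/2\eta)^d$.
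\end{lemma}

\begin{proof}
We may assume that each of the sets meets $\Omega(A)$. Pick points
$A_1,\ldots,A_N\in\Omega(A)$, one from each set. Let $H$ belong to
$\mathbb B_2=\{H\in\Msa:\|H\|_2\le1\}$. Assigning the eigenvalues
$a_1,\ldots,a_k$ to an orthonormal eigenbasis of $H$, we obtain a matrix
$B\in\Omega(A)$ that commutes with $H$. For some $l$ we have
$\|A_l-B\|\le\eta$, and then
\[
\|[A_l,H]\|_2=\|[A_l-B,H]\|_2\le2\eta .
\]
Thus $\mathbb B_2$ is covered by the $N$ ellipsoids
\[
\mathcal E_l=\Bigl\{H\in\Msa:
\|H\|_2^2+\frac{\|[A_l,H]\|_2^2}{4\eta^2}\le2\Bigr\}.
\]
Put $w_{ij}=1+(a_i-a_j)^2/(4\eta^2)$. In an orthonormal basis in which
$A_l=\operatorname{diag}(a_1,\ldots,a_k)$, the inequality defining
$\mathcal E_l$ reads $\frac1k\sum_{i,j}w_{ij}|h_{ij}|^2\le2$. So
$\mathcal E_l$ is the image of $\mathbb B_2$ under the map
$(h_{ij})\mapsto((2/w_{ij})^{1/2}h_{ij})$. Each diagonal entry carries one
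real coordinate and each entry above the diagonal carries two, so this map
has determinant $\prod_{i,j}(2/w_{ij})^{1/2}$. Comparing volumes gives
$1\le N\prod_{i,j}(2/w_{ij})^{1/2}$, as required.
\end{proof}

\section{Topological free entropy dimension of a self-adjoint element}

In this section $x$ is a self-adjoint element of a unital C$^*$ algebra,
$n$ is the cardinality of $\sigma(x)$, and $1/\infty=0$.

\subsection{Upper bound}

\begin{proposition}
$\delta_{top}(x)\le1-\frac1n$.
\end{proposition}

\begin{proof}
Given $\omega$ and $R$, take $r$ and $\epsilon$ from Lemma 3.1 with
$\eta=\omega/4$. Let $B_1,\ldots,B_N$ be an $\omega$-separated subset of
$\Gt(x;k,\epsilon,r)$. The lemma provides matrices $A_1,\ldots,A_N$ with
spectra in $\sigma(x)$ and $\|A_l-B_l\|<\omega/4$. These are
$\omega/2$-separated. If $n<\infty$, Lemma 3.2 gives
\[
N\le C^{k^2}(2/\omega)^{(1-1/n)k^2}.
\]
If $n=\infty$, the same inequality holds with $C=\|x\|+2$, because the
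open balls of radius $\omega/2$ around the $B_l$ are disjoint and lie in
the ball of radius $\|x\|+2$ around $0$. In either case $C$ depends only on
$x$, and
\[
\frac{\log\nu_\infty(\Gt(x;k,\epsilon,r),\omega)}{-k^2\log\omega}
\le1-\frac1n+\frac{\log(2C)}{-\log\omega}\qquad\text{for all }k.
\]
The right side does not involve $R$, and tends to $1-\frac1n$ as
$\omega\to0$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}
If $\sigma(x)$ contains $m$ distinct points, then
$\delta_{top}(x)\ge1-\frac1m$.
\end{proposition}

\begin{proof}
Let the points be $\lambda_1,\ldots,\lambda_m$, with mutual distances at
least $\theta>0$, and let $R>\|x\|$. Given $r$ and $\epsilon$, choose
$\xi_1,\ldots,\xi_r\in\sigma(x)$ with $|P_j(\xi_j)|=\|P_j(x)\|$. For
$t\ge1$ put $k=mt+r$ and
\[
A=\operatorname{diag}(\lambda_1I_t,\ldots,\lambda_mI_t,\xi_1,\ldots,\xi_r).
\]
Then $\|A\|<R$ and $\|P_j(A)\|=\|P_j(x)\|$ for $j\le r$, so
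$\Omega(A)\subseteq\Gt(x;k,\epsilon,r)$. Apply Lemma 3.3 with
$\eta=2\omega$ and $d=m(m-1)t^2$. Since $d/k^2\to1-\frac1m$ as
$t\to\infty$, we get
\[
\limsup_{k\to\infty}
\frac{\log\nu_\infty(\Gt(x;k,\epsilon,r),\omega)}{k^2}
\ge\Bigl(1-\frac1m\Bigr)\log\frac{\theta}{4\omega}-\frac{\log2}2 .
\]
The right side does not involve $r$ or $\epsilon$. Divide by $-\log\omega$
and let $\omega\to0$.
\end{proof}

\subsection{The formula}
Take $m=n$ in Proposition 4.2 if $n$ is finite, and let $m\to\infty$
otherwise. Together with Proposition 4.1, this proves the theorem of Hadwin
and Shen.

\begin{theorem}
Let $x$ be a self-adjoint element of a unital C$^*$ algebra, and let
$n\in\{1,2,\ldots,\infty\}$ be the cardinality of its spectrum. Then
\[
\delta_{top}(x)=1-\frac1n .
\]
\end{theorem}

\section{Lower bound in simple C$^*$ algebras with a unique trace}

Lemma 3.3 makes no assumption on the eigenvalues, so it applies directly
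to a polynomial in several microstates. This yields
\cite[Theorem 5.2]{HS}, the lower bound used there for irrational rotation
algebras, UHF algebras and
$C^*_{red}(F_2)\otimes_{min}C^*_{red}(F_2)$. More general lower bounds are
known \cite{LHLS}.

Let $\mathcal A$ be generated by a self-adjoint tuple $\vec x$. As in
\cite{HS}, we say that $\mathcal A$ has the \emph{approximation property}
if, for all $R>\|\vec x\|$, $\epsilon>0$ and $r$, the set
$\Gt(\vec x;k,\epsilon,r)$ is nonempty for infinitely many $k$.

\begin{theorem}
Let $\mathcal A$ be an infinite dimensional simple unital C$^*$ algebra
with a unique tracial state $\tau$, generated by self-adjoint elements
$x_1,\ldots,x_p$. If $\mathcal A$ has the approximation property, then
$\delta_{top}(x_1,\ldots,x_p)\ge1$.
\end{theorem}

\begin{proof}
Fix $R>\|\vec x\|$, and choose $k_1<k_2<\cdots$ and
$\vec A_s\in\Gt(\vec x;k_s,1/s,s)$. Then
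$\|P(\vec A_s)\|\to\|P(\vec x)\|$ for every polynomial $P$. After passing
to a subsequence, $\tau_{k_s}(P(\vec A_s))$ also converges for every $P$.
The limit has modulus at most $\|P(\vec x)\|$, so it defines a tracial
state on $\mathcal A$, which must be $\tau$.

Let $Q$ be a self-adjoint polynomial, and let $\mu_Q$ be the distribution
of $Q(\vec x)$ with respect to $\tau$. The eigenvalue distributions $\mu_s$
of $Q(\vec A_s)$ have uniformly bounded supports and converge to $\mu_Q$ in
moments, hence weakly. For $0<\theta<1$ the set
$O_\theta=\{(u,v)\in\mathbb R^2:|u-v|>\theta\}$ is open, so
\[
\liminf_{s\to\infty}(\mu_s\times\mu_s)(O_\theta)
\ge(\mu_Q\times\mu_Q)(O_\theta).
\]
On tuples of norm at most $R$, the map $Q$ has a Lipschitz constant $L>0$
independent of $k$. Given $r$ and $\epsilon$, the set
$\Gamma=\Gt(\vec x;k_s,\epsilon,r)$ contains all unitary conjugates of
$\vec A_s$ once $s$ is large. Applying $Q$, we see that
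$\Omega(Q(\vec A_s))$ is covered by $\nu_\infty(\Gamma,\omega)$ sets of
diameter at most $2L\omega$. By Lemma 3.3,
\[
\frac{\log\nu_\infty(\Gamma,\omega)}{k_s^2}
\ge(\mu_s\times\mu_s)(O_\theta)\,\log\frac{\theta}{4L\omega}
-\frac{\log2}2 .
\]
For $\omega<\theta/(4L)$, let $s\to\infty$. Then divide by $-\log\omega$
and let $\omega\to0$ to obtain
\begin{equation}\label{atoms}
\delta_{top}(\vec x)\ge(\mu_Q\times\mu_Q)(O_\theta).
\end{equation}

Let $\pi$ be the GNS representation of $\tau$. The finite von Neumann
algebra $\pi(\mathcal A)''$ is a factor because the trace is unique, and it
is infinite dimensional because simplicity makes $\pi$ faithful. It is
therefore of type II$_1$, and contains a self-adjoint element $y$ uniformly
distributed on $[0,1]$. By Kaplansky's density theorem, $y$ is the strong
limit of a bounded sequence $\pi(Q_l(\vec x))$ with self-adjoint
polynomials $Q_l$. Then $\mu_{Q_l}$ converges in moments, hence weakly, to
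Lebesgue measure on $[0,1]$. Since $O_\theta$ is open, \eqref{atoms} gives
\[
\delta_{top}(\vec x)\ge\operatorname{area}(O_\theta\cap[0,1]^2)
=(1-\theta)^2 .
\]
Letting $\theta\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DK} C. Davis and W. M. Kahan, \emph{The rotation of eigenvectors
by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{DH} M. Dost\'al and D. Hadwin, \emph{An alternative to free
entropy for free group factors}, Acta Math. Sin. (Engl. Ser.) 19 (2003),
419--472.

\bibitem{HS} D. Hadwin and J. Shen, \emph{Topological free entropy
dimension in unital C$^*$-algebras}, J. Funct. Anal. 256 (2009),
2027--2068. Statement numbers refer to arXiv:0704.0667.

\bibitem{HS2} D. Hadwin and J. Shen, \emph{Topological free entropy
dimension in unital C$^*$ algebras II: Orthogonal sum of unital
C$^*$-algebras}, arXiv:0708.0168.

\bibitem{LHLS} Q. Li, D. Hadwin, W. Li and J. Shen, \emph{MF-traces and a
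lower bound for the topological free entropy dimension in unital
C$^*$-algebras}, J. Operator Theory 71 (2014), 15--44.

\bibitem{MWKTV} O. Mangoubi, Y. Wu, S. Kale, A. G. Thakurta and
N. K. Vishnoi, \emph{Private matrix approximation and geometry of unitary
orbits}, arXiv:2207.02794.

\bibitem{Sza} S. J. Szarek, \emph{Metric entropy of homogeneous spaces},
Banach Center Publ. 43 (1998), 395--410; arXiv:math/9701213.

\bibitem{V2} D. Voiculescu, \emph{The analogues of entropy and of Fisher's
information measure in free probability theory, II}, Invent. Math. 118
(1994), 411--440.

\bibitem{Voi} D. Voiculescu, \emph{The topological version of free
entropy}, Lett. Math. Phys. 62 (2002), 71--82; arXiv:math/0209041.

\end{thebibliography}
\end{document}
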